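\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\lk}{\underline\kappa}
\newcommand{\uk}{\overline\kappa}
\newcommand{\HS}{\operatorname{HS}}

\title[Global existence and blow-up]{Global existence and blow-up for Stefan-type stochastic moving boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study two parabolic stochastic PDEs separated by an interface whose speed is a function $\varrho$ of the two one-sided gradients. Keller-Ressel and M\"uller obtained global strong solutions for bounded $\varrho$. We show that the question is decided by the slopes of $\varrho$ at infinity along the coordinate half-axes. If $\varrho$ is Lipschitz, or if it has arbitrary growth and these slopes exist, then all solutions are global if and only if no slope is positive. In particular, the two-phase Stefan problem with multiplicative noise has global strong solutions for all phase-separated data. For Lipschitz $\varrho$ we also find the exact amplitude needed for a blow-up.
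\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the one-dimensional Stefan problem, the temperature $v$ solves a heat equation on each side of a point $x_*(t)$ and vanishes at that point. Writing $p_\pm(t)=\partial_yv(t,x_*(t)\pm)$, the point moves according to
\begin{equation}\label{eq:stefan}
\dot x_*=k_-p_--k_+p_+,\qquad k_\pm>0.
\end{equation}
If $v$ is positive on the right and negative on the left, classical solutions exist for all time \cite{CHK}. With the opposite signs the system is supercooled, and the speed of the interface can explode \cite{Sh,DNS}. Deterministic problems with non-linear interface laws were studied in \cite{FP}.

For stochastic perturbations of \eqref{eq:stefan}, global generalized solutions are available through the enthalpy formulation \cite{BDP} or, for one phase and linear noise, a variational inequality \cite{Ba}. Ledger and S{\o}jmark \cite{LS} determined the critical supercooling for a one-phase problem with transport noise. These approaches use the linear form of \eqref{eq:stefan}. Models of limit order books call instead for a general law $\dot x_*=\varrho(p_+,p_-)$. Following Kim, Zheng and Sowers \cite{KZS}, Keller-Ressel and M\"uller \cite{KM} constructed maximal strong solutions for locally Lipschitz $\varrho$. Later work treats preservation of signs \cite{KM2}, approximation of the law \cite{Mu}, and reflected equations with white noise, up to a blow-up time \cite{HK}. To our knowledge, global existence in the framework of \cite{KM} is known only for bounded $\varrho$ and affine volatility (\cite[Theorem 2.14]{KM}, see also \cite{Mu}). This excludes \eqref{eq:stefan} itself.

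The present paper goes beyond that theorem in the following ways.
\begin{itemize}
\item We prove global existence under a one-sided condition on $\varrho$ near the coordinate axes, with no restriction on its growth. The volatility may be non-linear, and Burgers-type and dissipative drifts are allowed.
\item We prove a converse. This gives a necessary and sufficient condition for all Lipschitz laws, and for all laws that have asymptotic slopes.
\item For Lipschitz laws we describe the blow-up of bounded solutions. The interface has finite variation, exactly one phase develops a jump, and the jump has a sharp minimal height.
\end{itemize}

\section{The moving boundary problem}

\subsection{Problem formulation}
For $s\in\{+,-\}$, \emph{phase $s$} is the region $s(y-x_*(t))>0$. We consider
\begin{equation}\label{eq:mbp}
\begin{aligned}
dv&=\big[\eta_s\partial_y^2v+\mu_s(y-x_*,v,\partial_yv)\big]dt+\sigma_s(y-x_*,v)\,d\xi_t(y)\quad\text{in phase }s,\\
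\dot x_*&=\varrho(p_+,p_-),\qquad v(t,x_*(t))=0.
\end{aligned}
\end{equation}
Here $\eta_\pm>0$, $\xi_t(y)=\langle\zeta(y,\cdot),W_t\rangle_U$, and $W$ is a cylindrical Wiener process on $U=L^2(\R)$. We write $\|\cdot\|$ for $L^2$-norms in space and put $\cD=H^2(\R_+)\cap H^1_0(\R_+)$. The following hypotheses are those of \cite{KM}, whose statements we number as in the arXiv version.

\begin{ass}\label{a:local}
The function $\varrho$ is locally Lipschitz, $\zeta(\cdot,y)\in C^3$, and $\sup_x\|\partial_x^j\zeta(x,\cdot)\|<\infty$ for $j\le3$. Further, $\mu_\pm\in C^1$, $\sigma_\pm\in C^2$ and $\sigma_\pm(0,0)=0$. There are $a\in L^2(\R_+)$ and locally bounded $b,\tilde b$ with
\begin{gather*}
|\mu_\pm|+|\partial_x\mu_\pm|\le a(|x|)+b(y,z)(|y|+|z|),\qquad|\partial_y\mu_\pm|+|\partial_z\mu_\pm|\le b(y,z),\\
|\partial_x^j\sigma_\pm|\le a(|x|)+\tilde b(y)|y|\quad(j\le2),\qquad|\partial_x^j\partial_y^k\sigma_\pm|\le\tilde b(y)\quad(k\ge1,\ j+k\le2).
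\end{gather*}
The functions $\mu_\pm,\sigma_\pm$ and these derivatives are locally Lipschitz, uniformly in $x$.
\end{ass}

Initial data $(v_0,x_0)$ are deterministic, with $v_0(x_0\pm\cdot)\in\cD$. By \cite[Theorems 2.11 and 3.17, Corollary 3.21]{KM}, there is a unique maximal solution on $[0,\tau)$, where $\tau>0$ is predictable. It solves \eqref{eq:mbp} as an integral equation in $L^2(\R)$, with derivatives taken within each phase. The centered phases $v(t,x_*(t)\pm\cdot)$ are $\cD$-continuous strong solutions of \eqref{eq:u} below. On $\{\tau<\infty\}$, the sum of $|x_*|$ and their $H^2$-norms is unbounded on $[0,\tau)$. Let $\tau_n$ be the minimum of $n$ and the first time this sum is at least $n$, so that $\tau_n\uparrow\tau$. We single out the event
\[
\cB=\Big\{\tau<\infty,\ \sup_{t<\tau}\|v(t)\|_\infty<\infty\Big\}
\]
on which a bounded solution blows up.

\subsection{Assumptions and main results}
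Assumption \ref{a:local} and the next assumption are in force throughout.

\begin{ass}\label{a:grad}
For each $R$ there is $C_R$ such that $|\mu_\pm(x,y,z)-\mu_\pm(x,0,0)|\le C_R(|y|+|z|)$ whenever $|y|\le R$.
\end{ass}

The following condition serves only to keep $v$ bounded, and we say when it is used.

\begin{ass}\label{a:lin}
There are a constant $C$ and continuous functions $c_\pm$ such that
\begin{align*}
y\big(\mu_\pm(x,y,z)-c_\pm(y)z\big)&\le C|y|\big(|\mu_\pm(x,0,0)|+|y|+|z|\big),\\
|\sigma_\pm(x,y)|&\le C\big(|\sigma_\pm(x,0)|+|y|\big).
\end{align*}
\end{ass}

Both conditions follow from \cite[Assumption 2.13]{KM}. They also allow, for example, $\mu_\pm=yz+y-y^3$ and $\sigma_\pm=\sin y$.

We treat two settings at once. A \emph{direction} is a pair of signs $i=(s,\nu)$.
\begin{itemize}
\item In the \emph{general setting} all initial data are admissible, $Q=\R^2$, and $I$ contains all four directions.
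\item In the \emph{separated setting} we assume $\sigma_s(x,0)=0$ and $s\mu_s(x,0,0)\ge0$. Data are admissible if $sv_0\ge0$ in phase $s$. We put $Q=[0,\infty)^2$ and $I=\{(+,+),(-,+)\}$.
\end{itemize}
In both cases $(p_+,p_-)$ stays in $Q$, see Lemma \ref{l:energy}. Define
\[
\beta_+(p,q)=\varrho(p,q),\qquad\beta_-(p,q)=-\varrho(q,p).
\]
Then $\beta_s(p_s,p_{-s})=s\dot x_*$ is the speed at which the interface advances into phase $s$. For $i=(s,\nu)\in I$, the \emph{lower and upper slopes} are
\[
\lk_i=\liminf_{\nu p\to\infty,\ q\to0}\frac{\beta_s(p,q)}{|p|},\qquad
\uk_i=\limsup_{\nu p\to\infty,\ q/p\to0}\frac{\beta_s(p,q)}{|p|},
\]
where $(p,q)\in Q$ and infinite values are allowed. If $\varrho$ is globally Lipschitz, then $\lk_i=\liminf_{K\to\infty}\beta_s(\nu K,0)/K$.

\begin{thm}[Global solution]\label{t:global}
Suppose that $\uk_i\le0$ for all $i\in I$. More generally, suppose that for each $\epsilon>0$ there are $\delta>0$ and pairs $(K_+,K_-)$, with $\min K_\pm$ arbitrarily large, such that for $s=\pm$ and $(p,q)\in Q$,
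\begin{equation}\label{eq:W}
\beta_s(p,q)\le\epsilon K_s\quad\text{whenever }K_s\le|p|\le(1+\delta)K_s\text{ and }|q|\le\delta K_{-s}.
\end{equation}
Then $\PP(\cB)=0$ for all admissible data. Under Assumption \ref{a:lin}, $\tau=\infty$ a.s.
\end{thm}

The first hypothesis implies the second with $K_+=K_-$.

\begin{thm}[Blow-up]\label{t:blow}
Suppose that $\lk_i>0$ for some $i=(s,\nu)\in I$. For all $A>\eta_s/\lk_i$ and $\epsilon>0$ there are admissible data with $\|v_0\|_\infty\le A$ and $\PP(\cB\cap\{\tau\le\epsilon\})\ge1-\epsilon$.
\end{thm}

For $i=(s,\nu)$, let $V_i$ be equal to $(s\nu v)^+$ in phase $s$ and to zero elsewhere.

\begin{thm}[Structure of the blow-up]\label{t:lip}
Let $\varrho$ be globally Lipschitz and the data admissible. Almost surely on $\cB$, the interface has finite variation on $[0,\tau)$, and hence a limit $x_*(\tau)$. Exactly one of the four numbers
\[
M_i=\limsup_{t\uparrow\tau,\ y\to x_*(\tau)}V_i(t,y)
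\]
is positive. Its index $i=(s,\nu)$ belongs to $I$, and $\lk_iM_i\ge\eta_s$.
\end{thm}

Since $\{\tau<\infty\}=\cB$ a.s.\ under Assumption \ref{a:lin} (Lemma \ref{l:energy}), the three theorems combine to the following criterion.

\begin{cor}\label{c:iff}
Let Assumption \ref{a:lin} hold. Suppose that $\varrho$ is globally Lipschitz, or that $\lk_i=\uk_i$ for all $i\in I$. Then the solution is a.s.\ global for all admissible data if and only if $\lk_i\le0$ for all $i\in I$.
\end{cor}

In the examples we suppose that Assumption \ref{a:lin} holds.

\begin{example}[Stochastic Stefan problem]
For \eqref{eq:stefan}, the slope in direction $(s,\nu)$ is $-\nu k_s$. Hence all solutions are global in the separated setting. In the general setting blow-up occurs, with critical amplitude $\eta_s/k_s$.
\end{example}

\begin{example}[Sublinear laws]
If $\varrho(p,q)=o(|p|+|q|)$, all solutions are global, with no sign conditions. This fails for $\varrho(p,q)=\epsilon p$, for every $\epsilon>0$.
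\end{example}

\begin{example}[Laws of arbitrary growth]
In the separated setting, solutions are global for every imbalance law $\varrho(p,q)=H(q-p)$ with $zH(z)\ge0$. They are also global whenever $\varrho$ is non-increasing in $p$ and non-decreasing in $q$. Indeed, start from a large diagonal point and increase one coordinate, if necessary, until $-\epsilon K_-\le\varrho(K_+,K_-)\le\epsilon K_+$. Monotonicity then gives \eqref{eq:W}.
\end{example}

\begin{rmk}
Corollary \ref{c:iff} is false for general locally Lipschitz laws. In Section \ref{s:counter} we construct a law of linear growth that vanishes on both axes and produces a blow-up. We have no characterization for non-Lipschitz laws that satisfy neither \eqref{eq:W} nor the hypothesis of Theorem \ref{t:blow}.
\end{rmk}

\subsection{Overview of the proof}
The argument has three parts.
\begin{itemize}
\item Section \ref{s:apriori} reduces global existence to a bound on $\partial_yv$. It also provides a De Giorgi lemma. Stochastic iterations of this kind were developed in \cite{HWW,DG}.
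\item Section \ref{s:grad} contains two gradient estimates. The first is a stochastic version of the classical exponential barrier. The second shows that $p_+$ and $p_-$ cannot both be comparable to the largest gradients of their phases, however the interface moves. It plays the role of Caffarelli's monotonicity formula for two caloric functions \cite{Ca}. We derive it from a two-point maximum principle and the Pr\'ekopa--Leindler inequality, which allows for $\eta_+\ne\eta_-$.
\item Section \ref{s:proofs} proves the theorems. Blow-up is detected by an exponential moment, a device used in \cite{CCP} for a related equation.
\end{itemize}

\section{A priori estimates}\label{s:apriori}

\subsection{The centered equations}
For $i=(s,\nu)$ and $x\ge0$ put $u_i(t,x)=s\nu\,v(t,x_*(t)+sx)$. Primes denote $x$-derivatives, so $u_i'(t,0)=\nu p_s(t)$. When $i$ is fixed we drop it and write $\eta=\eta_s$, $\beta=s\dot x_*$ and $p=u'(t,0)$. Then
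\begin{equation}\label{eq:u}
du=(\eta u''+\beta u'+f)\,dt+g\,dW,\qquad u(t,0)=0,
\end{equation}
where
\[
f=s\nu\,\mu_s(sx,s\nu u,\nu u'),\qquad g=s\nu\,\sigma_s(sx,s\nu u)\,\zeta(x_*+sx,\cdot)\in U.
\]
We write $|g|$ for the norm in $U$. The function $a_0(x)=|\mu_s(sx,0,0)|+|\sigma_s(sx,0)|$ lies in $L^2\cap L^\infty$. As long as $\|v\|_\infty\le R$, our assumptions give
\begin{equation}\label{eq:coef}
|f|\le C(a_0+|u|+|u'|),\quad|g|\le C\big(\min(a_0,x)+|u|\big),\quad|g'|\le C(1+|u'|),
\end{equation}
with $C$ depending on $R$. For a function $h$ and a level $\ell$, write $h_\ell=(h-\ell)^+$. The next lemma is proved in Appendix \ref{A:ito}.

\begin{lem}\label{l:ito}
For $\ell\ge0$,
\begin{equation}\label{eq:ito1}
d\|u_\ell\|^2=\Big[-2\eta\|u_\ell'\|^2+2\int u_\ell f+\int_{u>\ell}|g|^2\Big]dt+2\langle u_\ell,g\,dW\rangle.
\end{equation}
Let $\lambda,\ell>0$, and let $\psi$ be smooth, non-decreasing, zero near $0$ and eventually constant. Put $h=(u-\psi)'+\lambda(u-\psi)$, $\tilde f=f+\eta\psi''+\beta\psi'$ and $\tilde g=g'+\lambda g$. Then
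\begin{multline}\label{eq:ito2}
d\|h_\ell\|^2=\Big[-2\eta\|h_\ell'\|^2+\mathbf 1_{p>\ell}\big((\beta-\eta\lambda)(p^2-\ell^2)-\eta\lambda(p-\ell)^2\big)\\
+2\int(\lambda h_\ell-h_\ell')\tilde f+\int_{h>\ell}|\tilde g|^2\Big]dt+2\langle h_\ell,\tilde g\,dW\rangle.
\end{multline}
\end{lem}

\subsection{A De Giorgi lemma}

\begin{lem}\label{l:dg}
Let $r\ge0$, let $S$ be a stopping time with values in $[r,r+T]$, and let $h$ be a continuous adapted random field on $[r,S]\times\R_+$. Put $\cA_\ell(t)=\int_r^t|\{h(t')>\ell\}|\,dt'$. Let $d,F,a>0$ and $\ell_0$ be constants with $\cA_{\ell_0}(S)\le a$. Suppose that on $\{S>r\}$, for every $\ell\in[\ell_0,\ell_0+d]$, the process $h_\ell$ is $H^1$-continuous and
\[
\|h_\ell(t)\|^2+\eta\int_r^t\|h_\ell'\|^2\le F^2\cA_\ell(t)+N^\ell_t,\qquad
\langle N^\ell\rangle_t\le F^2\cA_\ell(t)\sup_{[r,t]}\|h_\ell\|^2,
\]
where $N^\ell$ is a continuous local martingale starting from $0$ at time $r$. Then
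\[
\PP(S>r,\ \sup h>\ell_0+d)\le C_\eta(F/d)^2\,T^{1/10}a^{3/5}.
\]
\end{lem}

\begin{proof}
Let $\ell_k=\ell_0+d(1-2^{-k})$ and $a_k=2^{-5k}a$. Let $S_k$ be the minimum of $S$ and the first time $\cA_{\ell_k}$ exceeds $a_k$, and put
\[
\Phi_k=\sup_{[r,S_k]}\|h_{\ell_k}\|^2+\eta\int_r^{S_k}\|h_{\ell_k}'\|^2,
\]
with $\Phi_k=0$ on $\{S=r\}$. After localization, Davis' inequality gives $\EE\Phi_k\le2F^2a_k+CF(a_k\EE\Phi_k)^{1/2}$. Hence $\EE\Phi_k\le CF^2a_k$.

From $\|w\|_\infty^2\le2\|w\|\|w'\|$ we get $\int|w|^5\le C\|w\|^{7/2}\|w'\|^{3/2}$. On $\{\cA_{\ell_k}(S)\le a_k\}$ we have $S_k=S$, so by H\"older's inequality in time
\[
\cA_{\ell_{k+1}}(S)\le(2^{k+1}/d)^5\iint h_{\ell_k}^5\le C(2^k/d)^5\,T^{1/4}\Phi_k^{5/2}.
\]
Markov's inequality therefore yields
\begin{align*}
\PP\big(\cA_{\ell_k}(S)\le a_k,\ \cA_{\ell_{k+1}}(S)>a_{k+1}\big)&\le C(F/d)^2\,T^{1/10}\,4^ka_ka_{k+1}^{-2/5}\\
&\le C(F/d)^2\,T^{1/10}a^{3/5}\,2^{-k}.
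\end{align*}
Outside the union of these events $\cA_{\ell_0+d}(S)=0$, and we conclude by continuity.
\end{proof}

\subsection{Amplitude bounds and continuation}
Put $\cE(t)=\|v(t)\|^2+\int_0^t\|\partial_yv\|^2$.

\begin{lem}\label{l:energy}
\begin{enumerate}
\item[(a)] The supremum of $\cE$ before $\tau\wedge T$ and before $\|v\|_\infty$ exceeds $R$ has expectation at most $C(1+\|v_0\|^2)$. The constant $C$ depends on $R$ and $T$, but not on the data.
\item[(b)] Under Assumption \ref{a:lin}, $\{\tau<\infty\}=\cB$ a.s.
\item[(c)] In the separated setting, $sv\ge0$ in phase $s$ for all $t<\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Sum \eqref{eq:ito1} with $\ell=0$ over the four directions. By \eqref{eq:coef}, the drift is at most $-\min\eta_\pm\|\partial_yv\|^2+C(1+\|v\|^2)$. The bracket of the martingale grows at rate at most $C\|v\|^2(1+\|v\|^2)$. Now apply the inequalities of Davis and Gronwall.

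(b) The term $c_\pm(y)z$ contributes to $\int u_\ell f$ the integral of a derivative of a function of $u$, which is zero. So the constant in (a) is now independent of $R$, and $\cE$ is a.s.\ bounded on $[0,\tau\wedge T)$.

Let $R>\max(1,2\|v_0\|_\infty)$. Let $S$ be the minimum of $\tau_n\wedge T$ and the first time that $\|v\|_\infty\ge R$ or $\cE\ge N_0$. By \eqref{eq:ito1} and Young's inequality, Lemma \ref{l:dg} applies to each $u_i$ with $\ell_0=R/2$, $d=R/4$, $F=CR$ and $a=4N_0T/R^2$. Thus $\|v\|_\infty$ reaches $R$ by time $S$ with probability at most $C_{N_0,T}R^{-6/5}$. Let $n$, $R$ and $N_0$ tend to infinity, in this order.

(c) This is known under stronger smoothness assumptions \cite{KM2}. For $u=u_{(s,-)}$ we have $f\le C(|u|+|u'|)$ and $|g|\le C|u|$ on $[0,\tau_n]$. Since $u^+(0)=0$, formula \eqref{eq:ito1} and Gronwall's lemma give $\EE\|u^+(t\wedge\tau_n)\|^2=0$.
\end{proof}

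Let $\varsigma_R$ be the minimum of $\tau$ and the first time that $\max(\|v\|_\infty,\cE)\ge R$. We always take $R$ so large that $\varsigma_R>0$. By (a), $\cB$ is a.s.\ the union over integers $R,T$ of the events
\[
\cB_{R,T}=\{\varsigma_R=\tau\le T\}.
\]

\begin{lem}\label{l:cont}
Almost surely on $\cB$, $\sup_{t<\tau}\|\partial_yv(t)\|_\infty=\infty$.
\end{lem}

\begin{proof}
Let $S$ be the first time that $\|v\|_\infty+\|\partial_yv\|_\infty\ge N_0$. Before $S$, the speed $\beta$ is bounded. The chain rule, Assumption \ref{a:local} and $\|(u')^2\|\le N_0\|u'\|$ then give
\[
\|\beta u'+f\|_{H^1}+\|g\|_{\HS(U,\cD)}\le C(1+\|u\|_{H^2}).
\]
The Dirichlet heat semigroup is contractive on $\cD$ in the graph norm. For $t\le T$ it maps $H^1$ to $\cD$ with norm at most $Ct^{-7/8}$, because $H^1\subset H^{1/4}=\operatorname{dom}(1-\Delta)^{1/8}$, see \cite[Lemmas 3.5 and 4.1]{KM}. Put $y_n(t)=\EE\sup_{r\le t\wedge S\wedge\tau_n}\|u(r)\|_{H^2}^2$. The mild formulation and the maximal inequality for stochastic convolutions \cite[Theorem 6.10]{DZ} give
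\[
y_n(t)\le C+C\int_0^t(t-r)^{-7/8}y_n(r)\,dr,\qquad t\le T.
\]
By the singular Gronwall lemma \cite[Lemma 3.6]{KM}, $y_n(T)$ is bounded uniformly in $n$. So the $H^2$-norms and $x_*$ are a.s.\ bounded before $S\wedge\tau\wedge T$. This rules out $\tau\le S\wedge T$.
\end{proof}

\subsection{Heat potentials}\label{s:pot}
Let $P_t=\exp(t\eta\partial_y^2)$ act on the whole line, where $\eta$ belongs to the phase under consideration. For a function $Z$ on $[0,T]\times\R$ put
\[
[Z]=\sup_{0\le r<t\le T}(t-r)^{-1/5}\|Z(t)-P_{t-r}Z(r)\|_\infty.
\]
The next lemma is proved in Appendix \ref{A:pot}.

\begin{lem}\label{l:pot}
Let $X(t)=\int_0^tP_{t-r}F(r)\,dr$ and $Z(t)=\int_0^tP_{t-r}G(r)\,dW_r$. Here $F\in L^2([0,T]\times\R)$, and $G$ is predictable with $\|G\|_{\HS(U,L^2(\R))}\le k$. Then $X$ and $Z$ have bounded continuous versions, $[X]\le C_T\|F\|_{L^2}$ and $\EE[Z]\le C_Tk$.
\end{lem}

Let $\hat u,\hat f,\hat g$ denote $u,f,g$ evaluated at $x=s(y-x_*(t))$ and extended by zero outside phase $s$. We will use the following fact: $\hat u-X-Z$ is caloric in every open part of phase $s$ on which $F=\hat f$ and $G=\hat g$. To see this, test \eqref{eq:mbp} with a countable dense family of smooth functions supported in rational rectangles. On the event that the rectangle lies in the given set, the remaining stochastic integral has zero bracket and so vanishes. Weyl's lemma then gives smoothness.

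\begin{lem}\label{l:comp}
There is a random variable $\Xi$ such that, for all $i$,
\[
V_i(t)\le P_{t-r}V_i(r)+\Xi\,(t-r)^{1/5},\qquad0\le r<t<\varsigma_R\wedge T.
\]
Moreover $\EE\,\Xi\le C_{R,T}$, independently of the data.
\end{lem}

\begin{proof}
Take $F=\hat f$ and $G=\hat g$, both cut off at time $\varsigma_R$, and let $Y=X+Z$. By \eqref{eq:coef} and Lemma \ref{l:pot}, $\EE[Y]\le C_{R,T}$. For $t'\in[r,t]$, the function
\[
\hat u(t')-\big(Y(t')-P_{t'-r}Y(r)\big)-P_{t'-r}V_i(r)
\]
is bounded and caloric in phase $s$. It is non-positive at time $r$ and at most $[Y](t-r)^{1/5}$ on the interface. By the maximum principle, the claim holds with $\Xi$ equal to the sum of $2[Y]$ over the four directions.
\end{proof}

\section{Gradient estimates}\label{s:grad}

\subsection{An exponential barrier}

\begin{prop}\label{p:bar}
Fix a direction, $r\ge0$, $\delta\in(0,1)$, $K,\lambda>0$, and $\psi,h$ as in Lemma \ref{l:ito}. Let $S\le\varsigma_R\wedge\tau_n\wedge(r+T)$ be a stopping time. Suppose that on $\{S>r\}$ we have $h(r,\cdot)\le K$ and, throughout $[r,S]$,
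\begin{enumerate}
\item[(a)] $h\le(1+\delta)K$ and $\lambda(u-\psi)\le(1-\delta)K$;
\item[(b)] $\beta\le\eta\lambda$ whenever $p>K$;
\item[(c)] $\psi=0$ or $|\beta|\le C_0K$.
\end{enumerate}
Then
\[
\PP\Big(S>r,\ \sup_{[r,S]\times\R_+}h>(1+\tfrac\delta2)K\Big)\le C\,T^{1/10}(1+K+\lambda)^3K^{-16/5}.
\]
The constant $C$ depends only on $R,\delta,\psi,C_0$ and on $\eta_\pm,\mu_\pm,\sigma_\pm,\zeta$.
\end{prop}

\begin{proof}
Put $K'=1+K+\lambda$. On $\{h>K\}$, condition (a) gives $\delta K<u'\le CK'$. The lower bound shows that $\cA_K(S)\le R/(\delta K)^2$. The upper bound, \eqref{eq:coef} and (c) show that $|\tilde f|+|\tilde g|\le CK'$ on this set.

Let $\ell\ge K$. By (b), the boundary term in \eqref{eq:ito2} is non-positive. Since $h_\ell\le K$,
\[
2\int(\lambda h_\ell-h_\ell')\tilde f+\int_{h>\ell}|\tilde g|^2\le\eta\|h_\ell'\|^2+CK'^3|\{h>\ell\}|.
\]
The bracket of the martingale grows at rate at most $CK'^2\|h_\ell\|^2|\{h>\ell\}|$. Apply Lemma \ref{l:dg} on $[r,S\vee r]$ with $\ell_0=K$, $d=\delta K/2$ and $F^2=CK'^3$.
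\end{proof}

The bound does not depend on $n$. It tends to zero in two regimes: as $K\to\infty$ with $\lambda=O(K)$, and as $T\to0$ with $K,\lambda$ fixed.

\subsection{A product estimate for the two phases}
Set $\theta_s=\sqrt{\eta_s}/(\sqrt{\eta_+}+\sqrt{\eta_-})$. We use the Pr\'ekopa--Leindler inequality \cite{Ga}: if measurable functions $\phi,\phi_\pm\ge0$ on $\R$ satisfy $\phi(\theta_+z_++\theta_-z_-)\ge\prod_s\phi_s(z_s)^{\theta_s}$ for all $z_\pm$, then $\int\phi\ge\prod_s(\int\phi_s)^{\theta_s}$.

\begin{prop}\label{p:prod}
Fix the data, $R,T$, and $\delta,\gamma\in(0,1)$. There is $K_0$, independent of $n$, with the following property. Let $K_\pm\ge K_0$, and let $S\le\varsigma_R\wedge\tau_n\wedge T$ be a stopping time such that $|\partial_yv|\le K_s$ in phase $s$ during $[0,S]$, for both $s$. Then
\[
\PP\Big(\sup_{t\le S}\prod_{s=\pm}\big(|p_s(t)|/K_s\big)^{\theta_s}>2\delta\Big)\le\gamma.
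\]
\end{prop}

\begin{proof}
\emph{Step 1: the noise near the interface.} Assume $K_0\ge1$ and let $w_s=\hat u_{(s,+)}/K_s$. During $[0,S]$ this function is $1$-Lipschitz in $y$ and bounded by $R/K_0$. By \eqref{eq:coef}, $|\hat f|/K_s\le C$ and $|\hat g|/K_s\le C|y-x_*|$.

Let $X_s$ be the potential of $\mathbf 1_{t\le S}\hat f/K_s$. For $k\ge0$, let $Z_{s,k}$ be the stochastic potential of $\hat g/K_s$, restricted to $t\le S$ and $|y-x_*(t)|<2^{-k}$. Its integrand has Hilbert--Schmidt norm at most $C2^{-3k/2}$. By Lemma \ref{l:pot}, $\sum_{s,k}2^{7k/5}[Z_{s,k}]$ has expectation at most $C$. So, with probability at least $1-\gamma$,
\begin{equation}\label{eq:Zk}
[Z_{s,k}]\le C\gamma^{-1}2^{-7k/5}\quad\text{for all }s,k.
\end{equation}
We argue pathwise on this event. Constants may depend on $\delta$ and $\gamma$, but not on $K_\pm$, $S$ or $n$.

\emph{Step 2: a two-point function.} Let $\Theta(d)=d-d^{3/2}$ on $[0,\frac14]$, extended by $0$ to the left and by $\frac18$ to the right. We claim that for large $K_0$
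\begin{equation}\label{eq:two}
G(t,y_+,y_-):=\prod_s|w_s(t,y_s)|^{\theta_s}\le\delta\,\Theta(y_+-y_-)\qquad(t\le S,\ y_\pm\in\R).
\end{equation}
The proposition follows by taking $y_\pm=x_*(t)\pm x$ and letting $x\downarrow0$.

Suppose that $m=\sup(G-\delta\Theta)>0$. Where $G>\delta\Theta$, we have $y_-<x_*(t)<y_+$. If $K_0>8R/\delta$, we also have $y_+-y_-\le2R/(\delta K_0)$ there. Hence $m$ is attained at some $(t,y_+,y_-)$, and $d=y_+-y_->0$ is as small as we wish when $K_0$ is large. Since $|w_s(t,y_s)|\le d$ and $G\ge\delta d/2$, there is $c\in(0,1)$, depending only on $\delta$ and $\theta_\pm$, such that
\[
|w_s(t,y_s)|\ge4cd\quad\text{for both }s.
\]

\emph{Step 3: one step of the heat flow.} Put $\varpi=d^{9/4}$. Let $r$ be the smallest time in $[(t-\varpi)^+,t]$ such that $|w_s(\cdot,y_s)|\ge2cd$ on $[r,t]$ for both $s$. During $[r,t]$ the interface stays between $y_-$ and $y_+$. By the Lipschitz bound, its distance from each of them is at least $2cd$.

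Choose $k$ with $2d<2^{-k}\le4d$. The rectangle $[r,t]\times[y_s-cd,y_s+cd]$ lies in the strip $0<s(y-x_*)<2^{-k}$. So $H=w_s-X_s-Z_{s,k}$ is caloric inside the rectangle, and $|H|\le C$ on $[r,t]\times\R$. The function $H(\cdot)-P_{\cdot-r}H(r)$ vanishes at time $r$. By the exit estimate for Brownian motion, its modulus at $(t,y_s)$ is at most $C\exp(-c^2d^2/(4\eta_s\varpi))$. The increment of $X_s$ is at most $C\varpi$, and that of $Z_{s,k}$ is at most $Cd^{7/5}\varpi^{1/5}$ by \eqref{eq:Zk}. Therefore
\begin{equation}\label{eq:step}
|w_s(t,y_s)-P_{t-r}w_s(r)(y_s)|\le Cd^{37/20}.
\end{equation}
Also $|P_{t-r}w_s(r)-w_s(r)|\le C\varpi^{1/2}=Cd^{9/8}$. For small $d$ it follows that $|w_s(r,y_s)|\ge3cd$ for both $s$. By minimality, $r=(t-\varpi)^+$. The case $r=0$ would give $3cd\le\|\partial_yv_0\|_\infty d/K_0$, which is false for large $K_0$. Hence $r=t-\varpi$.

\emph{Step 4: concavity.} Let $\phi_0$ be the standard Gaussian density and $l=\sqrt{2\varpi}\,(\sqrt{\eta_+}+\sqrt{\eta_-})$. Put
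\[
\phi_s(z)=\big|w_s\big(r,y_s+s\sqrt{2\eta_s\varpi}\,z\big)\big|\,\phi_0(z),\qquad\phi(z)=\big(m+\delta\Theta(d+lz)\big)\phi_0(z).
\]
The two evaluation points corresponding to $z_+$ and $z_-$ differ by $d+l(\theta_+z_++\theta_-z_-)$. Since $G\le m+\delta\Theta$ at time $r$ and $\phi_0$ is log-concave, the Pr\'ekopa--Leindler inequality applies. By \eqref{eq:step}, $\int\phi_s\ge(1-Cd^{17/20})|w_s(t,y_s)|$. As $G(t,y_+,y_-)=m+\delta\Theta(d)\le d$, we obtain
\[
m+\delta\Theta(d)-Cd^{37/20}\le m+\delta\int\Theta(d+lz)\phi_0(z)\,dz.
\]
On $[d/2,3d/2]$ we have $\Theta''\le-\frac12d^{-1/2}$. The set $\{|lz|>d/2\}$ has Gaussian measure smaller than any power of $d$. Hence the last integral is at most $\Theta(d)-c'd^{7/4}$ for some $c'>0$. Thus $\delta c'd^{7/4}\le Cd^{37/20}$, which is false for small $d$. This proves \eqref{eq:two}.
\end{proof}

\section{Completing the proofs of the main results}\label{s:proofs}

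\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{t:global}]
By Lemma \ref{l:energy} it suffices to show $\PP(\cB_{R,T})=0$. Apply \eqref{eq:W} with $\epsilon=\min\eta_\pm/(2R)$. We may decrease $\delta$, so assume $\delta\le\frac12$. For $i=(s,\nu)$ put
\[
\lambda_s=\frac{K_s}{2R},\qquad h_i=u_i'+\lambda_su_i,\qquad\Pi=\prod_s(|p_s|/K_s)^{\theta_s}.
\]
If $K_\pm$ are large, then initially $h_i\le K_s$ and $\Pi<\delta$. Let $S$ be the minimum of $\varsigma_R\wedge\tau_n\wedge T$ and the first time that $\Pi=\delta$ or $\sup_xh_i=(1+\delta)K_s$ for some $i$.

During $[0,S]$ we have $\lambda_s|u_i|\le K_s/2$, and so $|\partial_yv|\le2K_s$ in phase $s$. If $|p_s|>K_s$, then $\Pi\le\delta$ forces $|p_{-s}|\le\delta K_{-s}$. In that case \eqref{eq:W} gives $\beta_s(p_s,p_{-s})\le\epsilon K_s\le\eta_s\lambda_s$. So Proposition \ref{p:bar} applies in every direction, with $r=0$ and $\psi=0$. Proposition \ref{p:prod} applies with $2K_\pm$ in place of $K_\pm$ and $\delta/8$ in place of $\delta$.

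It follows that $h_i\le(1+\delta/2)K_s$ and $\Pi\le\delta/2$ on $[0,S]$, outside an event whose probability is $o(1)$ as $\min K_\pm\to\infty$, uniformly in $n$. Outside this event $S=\varsigma_R\wedge\tau_n\wedge T$. Letting $n\to\infty$, we see that $\partial_yv$ is bounded on $[0,\varsigma_R\wedge T)$ with probability $1-o(1)$. Lemma \ref{l:cont} gives $\PP(\cB_{R,T})=0$.
\end{proof}

\subsection{Lipschitz laws}

\begin{lem}\label{l:bv}
If $|\varrho(p,q)|\le C(1+|p|+|q|)$, then $\int_0^\tau|\dot x_*|\,dt<\infty$ a.s.\ on $\cB$.
\end{lem}

\begin{proof}
Work before $\varsigma_R\wedge T$ and let $u=u_{(s,+)}$. Let $\alpha_0$ be smooth and non-decreasing, equal to $x^2$ near $0$ and to $1$ on $[1,\infty)$. For $\epsilon\in(0,1)$ put $\alpha=\epsilon\alpha_0$ and $Y=(u^2+\alpha^2)^{1/2}$, and let $\tilde Y=Y-\alpha\in[0,|u|]$. For almost every $x>0$, It\^o's formula gives
\[
d\tilde Y=\Big[\frac uY(\eta u''+\beta u'+f)+\frac{\alpha^2|g|^2}{2Y^3}\Big]dt+\frac uY\,g\,dW.
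\]
From $Y'=(uu'+\alpha\alpha')/Y$ and $Y''\ge(uu''+\alpha\alpha'')/Y$ we get
\[
\frac uYu''\le\tilde Y''+2|\alpha''|,\qquad\Big|\frac uYu'-\tilde Y'\Big|\le\alpha',\qquad\tilde Y'(0+)=|p_s|.
\]
By \eqref{eq:coef}, $\int|g|^2/Y\le C_\epsilon$.

Let $\chi(y)=(1+y^2)^{-1/2}$ and $\chi_t(x)=\chi(x_*(t)+sx)$. Then $\partial_t\chi_t=\beta\chi_t'$, and $\chi_t\le3\chi(x_*(t))$ on $[0,1]$. We integrate against $\chi_t$ and use
\[
\int(\tilde Y\chi_t)'=0,\qquad\int\tilde Y''\chi_t=-|p_s|\chi(x_*)-\int\tilde Y'\chi_t'.
\]
This gives
\[
d\int\tilde Y\chi_t\le\Big[\big(-\eta_s|p_s|+3\epsilon|\dot x_*|\big)\chi(x_*)+C_\epsilon(1+\|u'\|)\Big]dt+dN.
\]
The martingale $N$ has bounded bracket, so it is a.s.\ bounded.

Sum over $s$ and take $\epsilon$ so small that $6\epsilon|\dot x_*|\le C+\frac12\sum_s\eta_s|p_s|$. Then $\int(|p_+|+|p_-|)\chi(x_*)\,dt<\infty$, and hence $\int|\dot x_*|\chi(x_*)\,dt<\infty$. So $\operatorname{arsinh}x_*$ has finite variation, and therefore so does $x_*$.
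\end{proof}

\begin{lem}\label{l:one}
In the situation of Lemma \ref{l:bv}, a.s.\ on $\cB$ the functions
\[
V_i^r(z)=V_i\big(\tau-r,\,x_*(\tau)+\sqrt r\,z\big)
\]
converge locally in measure to the constant $M_i$ as $r\downarrow0$. At most one $M_i$ is positive.
\end{lem}

\begin{proof}
Let $\gamma_i$ be the centered Gaussian measure of variance $2\eta_s$. Apply Lemma \ref{l:comp} with initial time $\tau-r$, and let $(t,y)\to(\tau,x_*(\tau))$. We obtain $M_i\le\int V_i^r\,d\gamma_i+\Xi r^{1/5}$. On the other hand, the $V_i^r$ are uniformly bounded and $\limsup_{r\downarrow0}V_i^r(z)\le M_i$ for every $z$. Hence $V_i^r\to M_i$ in $L^1(\gamma_i)$. For $i\ne j$ we have $V_i^rV_j^r=0$, and so $M_iM_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lip}]
Let $L$ be a Lipschitz constant of $\varrho$ for the $\ell^1$-norm. Note that $M_j=0$ for $j\notin I$. Suppose that the theorem fails. By the two lemmas, there are $i=(s,\nu)\in I$, integers $R,T$, and $M>0$ with $\lk_iM<\eta_s$, such that the event
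\[
\Omega_0=\cB_{R,T}\cap\{M_i<M,\ M_j=0\text{ for }j\ne i\}
\]
has positive probability. Choose $\delta\in(0,\frac12)$ with $\lk_i+(1+3L)\delta\le(1-2\delta)\eta_s/M$. Let $K\to\infty$ along a sequence with $\beta_s(\nu K,0)\le(\lk_i+\delta)K$, and put
\[
K_i=K,\quad\lambda_i=\frac{(1-2\delta)K}{M};\qquad K_j=\delta K,\quad\lambda_j=\frac{(4L+1)K}{\min\eta_\pm}\quad(j\ne i).
\]
For all four directions $j$, the ratio $(1-2\delta)K_j/\lambda_j$ is independent of $K$ and exceeds $M_j$ on $\Omega_0$. After shrinking $\Omega_0$, still with positive probability, we find deterministic $r,d>0$ such that on $\Omega_0$ we have $r<\tau$ and
\[
\lambda_ju_j(t,x)\le(1-2\delta)K_j\qquad\text{for all }j,\ t\in[r,\tau),\ x\le d.
\]
Take $\psi$ as in Lemma \ref{l:ito} with $\psi=R$ on $[d,\infty)$, and let $h_j=(u_j-\psi)'+\lambda_j(u_j-\psi)$. On $\Omega_0$ we then have $\lambda_j(u_j-\psi)\le(1-2\delta)K_j$ on $[r,\tau)\times\R_+$. Moreover $h_j(r,\cdot)\le K_j$ as soon as $\|\partial_yv(r)\|_\infty\le2\delta^2K$.

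Let $S'=r$ unless $r<\tau$ and $h_j(r,\cdot)\le K_j$ for all $j$. In that case, let $S'$ be the first time after $r$ at which, for some $j$,
\[
\sup_xh_j\ge(1+\delta)K_j\quad\text{or}\quad\lambda_j\sup_x(u_j-\psi)\ge(1-\delta)K_j.
\]
Put $S=S'\wedge\varsigma_R\wedge\tau_n\wedge T$. If $S>r$, then during $[r,S]$ we have $|p_s|\le2K$ and $|p_{-s}|\le2\delta K$. So $|\dot x_*|\le(4L+1)K$ for large $K$. This gives condition (c) of Proposition \ref{p:bar} for all $j$, and condition (b) for $j\ne i$. If $\nu p_s>K$, then
\[
\beta_s(p_s,p_{-s})\le\beta_s(\nu K,0)+3L\delta K\le\eta_s\lambda_i,
\]
which is (b) for $i$.

Hence some $h_j$ reaches $(1+\delta)K_j$ during $[r,S]$, with $S>r$, only with probability $O(K^{-1/5})$, uniformly in $n$. On $\Omega_0$ the second stopping condition is never met, and upper bounds on all four $h_j$ bound $|\partial_yv|$. Letting $n\to\infty$ and using Lemma \ref{l:cont}, we get
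\[
\PP(\Omega_0)\le\PP\big(r<\tau,\ \|\partial_yv(r)\|_\infty>2\delta^2K\big)+O(K^{-1/5})\to0.
\]
This is a contradiction.
\end{proof}

\subsection{Blow-up}

\begin{proof}[Proof of Theorem \ref{t:blow}]
Write $\eta=\eta_s$ and choose $\kappa\in(\eta/A,\lk_i)$. By the definition of $\lk_i$ and continuity, there are $K,C_1>0$ such that
\begin{equation}\label{eq:low}
\beta_s(p,q)\ge\kappa\nu p-C_1\qquad\text{for }(p,q)\in Q,\ \nu p\ge-2K,\ |q|\le2K.
\end{equation}
Choose $\lambda$ so that $\lambda\min\eta_\pm$ exceeds both $C_1+2\kappa K$ and the maximum of $|\varrho|$ on $[-2K,2K]^2$. For large $\Lambda$, take $v_0=0$ in phase $-s$ and
\begin{equation}\label{eq:data}
u_i(0,x)=A\big(e^{-\lambda x}-e^{-\Lambda^2x}\big).
\end{equation}
These data are admissible, $\|v_0\|_\infty\le A$, and $\|v_0\|$ is bounded in $\Lambda$. For $j\ne i$ we have initially $V_j=0$ and $h_j:=u_j'+\lambda u_j\le0$.

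\emph{Step 1: control of the other three directions.} All choices in this step are independent of $\Lambda$. By Lemma \ref{l:energy}(a) there is $R>A+1$ such that, with probability at least $1-\epsilon/4$, we have $\cE<R$ as long as $t<\tau\wedge1$ and $\|v\|_\infty\le A+1$. By Lemma \ref{l:comp} there is $T\le\min(\epsilon,1)$ such that, with probability at least $1-\epsilon/4$,
\[
\|v\|_\infty\le A+\tfrac12\quad\text{and}\quad\lambda u_j\le K/4\ \ (j\ne i)\qquad\text{on }[0,\varsigma_R\wedge T).
\]
When both events occur, $\varsigma_R\wedge T=\tau\wedge T$.

Stop at $\varsigma_R\wedge\tau_n\wedge T$, or earlier when $\sup_xh_j=3K/2$ or $\lambda\sup_xu_j=K/2$ for some $j\ne i$. Until then $\nu p_s\ge-2K$ and $|p_{-s}|\le2K$. Condition (b) of Proposition \ref{p:bar} holds for $j=(s,-\nu)$, because $(p_+,p_-)\in[-2K,2K]^2$ whenever $-\nu p_s>K$. It holds for $j=(-s,\pm)$, because \eqref{eq:low} gives $-s\dot x_*\le C_1+2\kappa K$.

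Apply the proposition with $\delta=\frac12$ and $\psi=0$, decrease $T$, and let $n\to\infty$. We obtain an event $\Omega_\Lambda$ of probability at least $1-3\epsilon/4$ on which $\varsigma_R\wedge T=\tau\wedge T$ and
\[
\|v\|_\infty\le A+1,\qquad\nu p_s\ge-2K,\qquad|p_{-s}|\le2K\qquad\text{on }[0,\tau\wedge T).
\]

\emph{Step 2: an exponential moment.} Let $u=u_i$, $p=\nu p_s$ and $m(t)=\Lambda\int_0^\infty u(t,x)e^{-\Lambda x}dx$. Then $m\le\|v\|_\infty$, and $m(0)\to A>\eta/\kappa$ as $\Lambda\to\infty$. By \eqref{eq:u},
\[
dm=\Big[\eta\Lambda^2m+\Lambda(\beta m-\eta p)+\Lambda\int fe^{-\Lambda x}dx\Big]dt+dN,
\]
where $\langle N\rangle_t\le Ct$ before $\varsigma_R$. On $\Omega_\Lambda$, as long as $m\ge\eta/\kappa$, inequality \eqref{eq:low} gives
\[
\beta m-\eta p\ge(\kappa m-\eta)p-C_1m\ge-C.
\]
Put $t_\Lambda=\kappa(A+2)/(\eta\Lambda)^2$, which is less than $T$ for large $\Lambda$. For $t\le t_\Lambda$ with $t<\tau$, and until $m$ falls to $\eta/\kappa$, we have on $\Omega_\Lambda$
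\[
m(t)\ge m(0)+\frac{\eta^2\Lambda^2}{\kappa}\,t-\epsilon_\Lambda,
\]
where
\[
\epsilon_\Lambda=C\Lambda t_\Lambda+\Lambda^{1/2}\int_0^{t_\Lambda\wedge\varsigma_R}\|f\|\,dt+\sup_{t<t_\Lambda\wedge\varsigma_R}|N_t|.
\]
Since $\int_0^{1\wedge\varsigma_R}\|f\|^2dt\le C$, we have $\epsilon_\Lambda\to0$ in probability. For large $\Lambda$, the event $\Omega_\Lambda\cap\{\epsilon_\Lambda<m(0)-\eta/\kappa\}$ therefore has probability at least $1-\epsilon$. On this event $m$ cannot fall to $\eta/\kappa$ before $\tau\wedge t_\Lambda$. If $\tau>t_\Lambda$, then $m(t_\Lambda)\ge A+2$, which contradicts $m\le A+1$. Hence $\tau\le t_\Lambda\le\epsilon$, and $v$ is bounded on $[0,\tau)$.
\end{proof}

\subsection{A law that vanishes on the axes}\label{s:counter}

\begin{prop}
Let $\mu_\pm=\sigma_\pm=0$ and $\eta_\pm=1$. There is a locally Lipschitz $\varrho$ with $|\varrho(p,q)|\le|p|$ and $\varrho=0$ on both axes, for which $\tau<\infty$ for some phase-separated data.
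\end{prop}

\begin{proof}
Start with $\varrho_0(p,q)=p$ and the data \eqref{eq:data} for $i=(+,+)$, so that $\tau<\infty$. As $\varrho_0$ does not depend on $q$, this remains true if we replace the left phase by $u_{(-,+)}(0,x)=xe^{-x}$. By Hopf's lemma, $p_\pm(t)>0$ for all $t<\tau$. By Theorem \ref{t:lip}, $M_i\ge1$.

The interface moves to the right. So for $t\in(\tau-r,\tau)$, the solution $v(t)$ dominates the Dirichlet heat flow on the fixed half-line $(x_*(t),\infty)$ started from $v(\tau-r)$. Differentiating at the endpoint gives
\[
\liminf_{t\uparrow\tau}p_+(t)\ge\frac1{2\sqrt{\pi r}}\int_0^\infty V_i^r(z)\,ze^{-z^2/4}\,dz.
\]
By Lemma \ref{l:one} the integral tends to $2M_i$ as $r\downarrow0$. Hence $p_+(t)\to\infty$.

It follows that $\Gamma=\{(p_+(t),p_-(t)):t<\tau\}$ is closed in $\R^2$ and disjoint from the union $\Sigma$ of the axes. The function
\[
\varrho=\varrho_0\,\frac{\operatorname{dist}(\cdot,\Sigma)}{\operatorname{dist}(\cdot,\Sigma)+\operatorname{dist}(\cdot,\Gamma)}
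\]
is locally Lipschitz, vanishes on $\Sigma$ and equals $\varrho_0$ on $\Gamma$. So it has the same exploding solution.
\end{proof}

\appendix
\section{The It\^o formulas}\label{A:ito}

\begin{proof}[Proof of Lemma \ref{l:ito}]
We work on $[0,\tau_n]$. Let $\varphi\in C^2$ vanish on $(-\infty,\ell]$ and have a bounded, uniformly continuous second derivative. The functional $\Phi(u)=\int\varphi(h)$ is $C^2$ on $\cD$. For $k\in H^1_0$, integration by parts gives
\[
D\Phi(u)k=\int\varphi'(h)(k'+\lambda k)=\int\big(\lambda\varphi'(h)-\varphi''(h)h'\big)k.
\]
The right side is continuous in $(u,k)\in\cD\times L^2$.

Let $J_\epsilon=(1-\epsilon\Delta)^{-1}$, with $\Delta$ the Dirichlet Laplacian. Then $J_\epsilon u$ is a $\cD$-valued It\^o process, and $J_\epsilon$ converges strongly to the identity on $L^2$ and on $\cD$. Apply It\^o's formula to $\Phi(J_\epsilon u)$ and let $\epsilon\to0$. By dominated convergence,
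\begin{multline*}
d\Phi(u)=\int\big(\lambda\varphi'(h)-\varphi''(h)h'\big)(\eta u''+\beta u'+f)\,dx\,dt\\
+\frac12\int\varphi''(h)|\tilde g|^2dx\,dt+\langle\varphi'(h),\tilde g\,dW\rangle.
\end{multline*}
With $\tilde u=u-\psi$ we have $\eta u''+\beta u'+f=\eta h'+(\beta-\eta\lambda)\tilde u'+\tilde f$ and $h(0)=\tilde u'(0)=p$. Moreover,
\begin{align*}
\int\big(\lambda\varphi'(h)-\varphi''(h)h'\big)h'&=-\lambda\varphi(p)-\int\varphi''(h)(h')^2,\\
\int\big(\lambda\varphi'(h)-\varphi''(h)h'\big)\tilde u'&=p\varphi'(p)+\int\varphi'(h)h'=p\varphi'(p)-\varphi(p).
\end{align*}
Letting $\varphi''$ increase to $2\cdot\mathbf 1_{(\ell,\infty)}$ gives \eqref{eq:ito2}. The same argument for $\int\varphi(u)$ gives \eqref{eq:ito1}. There all boundary terms vanish, because $\varphi(0)=\varphi'(0)=0$.
\end{proof}

\section{Regularity of the heat potentials}\label{A:pot}

\begin{proof}[Proof of Lemma \ref{l:pot}]
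We have $\|P_t\|_{L^2\to L^\infty}\le Ct^{-1/4}$. The claim for $X$ follows from the Cauchy--Schwarz inequality. For $Z$ we use the factorization method \cite{DZ} with $\alpha=19/40$:
\[
Z(t)=\frac{\sin\pi\alpha}{\pi}\int_0^t(t-t')^{\alpha-1}P_{t-t'}Y(t')\,dt',\qquad Y(t)=\int_0^t(t-t')^{-\alpha}P_{t-t'}G(t')\,dW_{t'}.
\]
Since $\alpha<\frac12$, Burkholder's inequality gives $\EE\|Y(t)\|^{40}\le C_Tk^{40}$. For $r<t$,
\[
\|Z(t)-P_{t-r}Z(r)\|_\infty\le C\int_0^t\big|(t-t')^{\alpha-1}-\mathbf 1_{t'<r}(r-t')^{\alpha-1}\big|\,(t-t')^{-1/4}\,\|Y(t')\|\,dt'.
\]
By scaling, the kernel has $L^{40/39}$-norm at most $C(t-r)^{\alpha-1/4-1/40}=C(t-r)^{1/5}$. Hence $[Z]\le C\|Y\|_{L^{40}(0,T;L^2)}$. The same representation shows that $Z$ is continuous with values in $C_0(\R)$.
\end{proof}

\end{document}
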